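\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tv}[1]{\left\| #1 \right\|_{\mathrm{TV}}}
\newcommand{\cut}[1]{\| #1 \|_{\square}}
\newcommand{\dham}{d_{\mathrm{H}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ber}{Ber}

\title{Sharp approximate FKG inequalities for phase-bound spin systems:\\
exponential random graphs, critical phases,\\ and the lattice Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

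\begin{document}
\maketitle

\begin{abstract}
Conditioning a ferromagnet on one of its phases destroys the FKG lattice condition.
Mukherjee and Winstein recently showed that in a non-critical phase of an $n$-vertex
exponential random graph model (ERGM), bounded increasing functions are nevertheless
positively correlated up to an error $e^{-cn}$.

We improve this error to $e^{-cn^2}$ and remove the non-criticality assumption.
When the window defining the phase is small, we determine the optimal constant $c$ explicitly.
We prove moreover that the phase measure lies within the same error, in total variation, of a
measure which satisfies the FKG inequality exactly.
For generalized Curie--Weiss models we find the optimal error up to a constant factor.
We also treat the lattice Ising model, which was left open: in every dimension $d \geq 2$ and at
every temperature below the critical one, the optimal error for the plus phase on the torus of
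side $n$ is $e^{-\Theta(n^{d-1})}$.
The upper bounds all come from one general theorem, which requires neither contraction nor
rapid mixing.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A probability measure on a product of ordered sets is \emph{associated} if any two bounded
coordinate-wise increasing functions have nonnegative covariance.
The theorem of Fortuin, Kasteleyn, and Ginibre \cite{FKG} says that a measure $\nu$ on
$\{0,1\}^N$ is associated whenever it satisfies the lattice condition
\begin{equation}\label{eq:lattice}
  \nu(x \wedge y)\,\nu(x \vee y) \geq \nu(x)\,\nu(y).
\end{equation}
Ferromagnets satisfy \eqref{eq:lattice} at all temperatures.
At low temperatures, however, $\nu$ may be a mixture of several phases, and one would like to
study each phase separately by conditioning on it.
The conditioned measure violates \eqref{eq:lattice}.
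Association of $\nu$ says little about it, since covariances under $\nu$ are typically dominated
by the random choice of phase.

Mukherjee and Winstein \cite{MW} addressed this problem for two families of mean-field models.
For increasing functions bounded by $1$, they showed that covariances within a non-critical phase
are at least $-e^{-cN}$ in generalized Curie--Weiss models (GCWMs) with $N$ spins, and at least
$-e^{-cn}$ in exponential random graph models (ERGMs) with $n$ vertices.
The second bound yields central limit theorems at phase coexistence \cite{MW} and is an input to
the comparison of ERGMs with Erd\H{o}s--R\'enyi graphs in \cite{W26}.
To our knowledge, these are the best bounds available.

Their proof requires the Glauber dynamics to contract, and this limits the result in three ways.
First, an ERGM phase can contain metastable regions of mass $e^{-\Theta(n)}$
\cite[Theorem 3.3]{BNN}, so the contraction estimates of \cite{BNN,W25} give an exponent of
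order $n$ although there are $\binom n2$ spins.
Second, the contraction estimates fail in critical phases.
Third, they fail for the low-temperature lattice Ising model, which is left in
\cite[Section 1.3]{MW} for future work.

In this article we remove all three limitations and prove matching lower bounds.
In each model, the optimal error is governed by the mass at the boundary of the set on which we
condition. Metastable regions inside the phase do not affect its exponential rate.

\subsection{Problem setup}

We quantify the failure of association in two ways:
\begin{align*}
  \Delta(\mu) &= \sup \left\{ -\Cov_\mu[f,g] : f,g \text{ increasing},\
      \|f\|_\infty, \|g\|_\infty \leq 1 \right\}, \\
  D(\mu) &= \inf \left\{ \tv{\mu - \pi} : \pi \text{ associated} \right\}.
\end{align*}
Thus $\Delta(\mu)$ is the best constant in the approximate FKG inequality
\[
  \Cov_\mu[f,g] \geq - \Delta(\mu)\, \|f\|_\infty \|g\|_\infty .
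\]
The expectation of a function bounded by $1$ changes by at most $2\tv{\mu-\pi}$ when $\mu$ is
replaced by $\pi$. Applying this to $f$, $g$ and $fg$ gives
\begin{equation}\label{eq:DeltaD}
  \Delta(\mu) \leq 6 D(\mu).
\end{equation}
We will therefore bound $D$ from above and $\Delta$ from below.

In each of the following models, $\nu$ is the full Gibbs measure, which satisfies
\eqref{eq:lattice}, and $\mu_\eta = \nu(\,\cdot \mid A_\eta)$ is a \emph{phase measure} defined by a
window of fixed size $\eta > 0$.
Constants may depend on the model and on $\eta$, and all estimates are asserted for sufficiently
large systems. We write $\ent(s) = -s\log s - (1-s)\log(1-s)$.

\subsubsection{Generalized Curie--Weiss models}

Let $h(m) = \sum_{j=1}^R \beta_j m^j$ with $\beta_j \geq 0$ for $j \geq 2$.
For $x \in \{0,1\}^N$ put $m(x) = \frac1N \sum_i x(i)$, and define
\[
  \nu(x) \propto e^{N h(m(x))}, \qquad L(m) = h(m) + \ent(m).
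\]
Let $m_*$ be any \emph{local} maximizer of $L$, necessarily in $(0,1)$, and set
$A_\eta = \{x : |m(x) - m_*| \leq \eta\}$.
We call $\eta$ \emph{admissible} if $m_*$ is the only maximizer of $L$ on
$[m_*-\eta, m_*+\eta] \cap [0,1]$.
All small $\eta$ are admissible, as $L$ is analytic and nonconstant on $(0,1)$.
The phase is \emph{critical} if $L''(m_*) = 0$.

\subsubsection{Exponential random graph models}

Let $N = \binom n2$ and identify $\{0,1\}^N$ with the set of graphs on $[n]$.
Fix simple graphs $G_0, \dots, G_R$, where $G_0$ is a single edge, and parameters $\beta_0 \in \R$
and $\beta_1, \dots, \beta_R \geq 0$.
Write $t(G,x)$ for the probability that a uniformly random map $V(G) \to [n]$ is a homomorphism
into $x$, and $e(G)$ for the number of edges of $G$. Define
\[
  \nu(x) \propto e^{n^2 \mathcal H(x)}, \qquad
  \mathcal H(x) = \sum_{j=0}^R \beta_j\, t(G_j,x),
\]
together with $h(p) = \sum_j \beta_j p^{e(G_j)}$ and $L(p) = h(p) + \frac12 \ent(p)$.
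Let $p_*$ be any global maximizer of $L$, again in $(0,1)$, and set
$A_\eta = \{x : \cut{x - p_*} \leq \eta\}$.
The cut norm is recalled in Section \ref{sec:ergm_ldp}.
Admissible windows and critical phases are defined from $L$ as before.
The windows used in \cite{MW}, for which distinct phases are disjoint, are admissible.

\subsubsection{The lattice Ising model}

Let $d \geq 2$ and $N = n^d$. For $x \in \{-1,+1\}^{(\Z/n\Z)^d}$ put
$m(x) = \frac1N \sum_v x(v)$ and
\[
  \nu(x) \propto \exp\Big( \beta \sum_{u \sim v} x(u) x(v) \Big),
\]
where the sum is over nearest-neighbor edges.
We assume $\beta > \beta_c(d)$, so the spontaneous magnetization $m_*$ lies in $(0,1)$.
For $\eta \in (0,m_*]$ set $A_\eta = \{x : m(x) \geq m_* - \eta\}$.
The choice $\eta = m_*$ gives the plus phase studied by Gheissari and Sinclair \cite{GS}.

\subsection{Results}

We begin with GCWMs, where the answer is most precise.

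\begin{theorem}\label{thm:gcwm}
Let $m_*$ be a local maximizer of $L$ in a GCWM, and let $2k$ be the order of the first
nonvanishing derivative of $L$ at $m_*$.
\begin{enumerate}[label=(\alph*)]
\item For every admissible $\eta$ there is $c > 0$ such that $D(\mu_\eta) \leq e^{-cN}$.
\item For every sufficiently small $\eta$,
\[
  \Delta(\mu_\eta) \asymp D(\mu_\eta) \asymp N^{-1 + \frac{1}{2k}} e^{-I(\eta) N},
  \qquad I(\eta) = L(m_*) - \max_{\pm} L(m_* \pm \eta).
\]
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem 1.1]{MW} is the bound $\Delta(\mu_\eta) \leq e^{-cN}$ for global
maximizers with $k=1$.
Our main result concerns ERGMs.

\begin{theorem}\label{thm:ergm}
Let $p_*$ be a global maximizer of $L$ in an ERGM, critical or not.
\begin{enumerate}[label=(\alph*)]
\item For every admissible $\eta$ there is $c > 0$ such that $6D(\mu_\eta) \leq e^{-cn^2}$.
In particular, all increasing $f$ and $g$ satisfy
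\[
  \Cov_{\mu_\eta}[f,g] \geq - e^{-c n^2} \|f\|_\infty \|g\|_\infty .
\]
\item For every sufficiently small $\eta$, both $\Delta(\mu_\eta)$ and $D(\mu_\eta)$ equal
\[
  \exp\left( -(I(\eta) + o(1))\, n^2 \right),
  \qquad I(\eta) = L(p_*) - \max_{\pm} L(p_* \pm \eta).
\]
\end{enumerate}
\end{theorem}

If $L$ has only one global maximizer, part (a) is immediate from the large deviations principle,
because $\mu_\eta$ is then close to $\nu$.
Its content lies at phase coexistence, where \cite[Theorem 1.2]{MW} gives
$\Delta(\mu_\eta) \leq e^{-cn}$ provided $L''(p_*) < 0$.
For the Ising model, the correct scale is the surface area.

\begin{theorem}\label{thm:ising}
Consider the Ising model on $(\Z/n\Z)^d$ with $d \geq 2$ and $\beta > \beta_c(d)$.
\begin{enumerate}[label=(\alph*)]
\item For every $\eta \in (0,m_*]$ there are $c, C > 0$ such that
\[
  e^{-C n^{d-1}} \leq \Delta(\mu_\eta) \leq 6 D(\mu_\eta) \leq e^{-c n^{d-1}} .
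\]
\item Suppose $d \geq 3$ and $n \to \infty$ along powers of two.
For every sufficiently small $\eta$, both $\Delta(\mu_\eta)$ and $D(\mu_\eta)$ equal
\[
  \exp\left( -(I(\eta) + o(1))\, n^{d-1} \right),
  \qquad I(\eta) = w_\beta \left( \frac{\eta}{2m_*} \right)^{\frac{d-1}{d}},
\]
where $w_\beta > 0$ is the surface energy of the Wulff shape of unit volume, as in \cite{BIV}.
\end{enumerate}
\end{theorem}

The restrictions on $d$ and $n$ in part (b) are used only to quote the Wulff asymptotics
\eqref{eq:wulff}.
In all three models, we leave open the exact constant for large windows.

\begin{remark}
A bound on $D$ transfers other consequences of association as well.
For example, increasing events $E_1, \dots, E_k$ satisfy
$\mu(\bigcap_i E_i) \geq \prod_i \mu(E_i) - (k+1) D(\mu)$.
In an ERGM phase this gives the FKG inequality up to a factor $1 - o(1)$ for any fixed number of
increasing events of probability $e^{-o(n^2)}$.
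An error of $e^{-cn}$ can already exceed the probability that a few given vertices have
atypically large degrees.
\end{remark}

\subsection{Proof ideas}

Heat-bath updates for $\nu$ preserve association, and point masses are associated.
So the \emph{unconditioned} dynamics, run from a fixed state with a fixed schedule of updates,
has an associated law at every time.
This principle goes back to Harris \cite{Harris}, and van den Berg, H\"aggstr\"om, and Kahn
\cite[Section 2.1]{BHK} used it to prove association of conditioned random-cluster measures.
It replaces here the tilting argument of \cite{Holley,MW}.
From \cite{MW} we keep the idea of stopping the dynamics after it has equilibrated in the phase
but before it escapes.

Our main observation is that the escape time is so long that a very weak form of mixing suffices.
In an ERGM, one sweep of the dynamics leaves the phase with probability $e^{-\alpha n^2}$.
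Two graphs which are very close to $p_*$ in cut norm can be made to coalesce in one sweep with
probability at least $e^{-\alpha n^2/2}$, by an entropy estimate.
This probability is tiny, but there is time for enough attempts.
The estimate uses only $L'(p_*) = 0$, so criticality is irrelevant, and it is not affected by a
few atypical vertices.
The exceptional set where the estimate fails may be visited many times before coalescence.
This does no harm, as we need only avoid it half of the time.
The same scheme applies to the Ising model once single-site updates are replaced by updates of
macroscopic slabs.

The exact rates follow by comparing a small window with a fixed larger one.
The resulting upper bound is the mass discarded by the small window, and an elementary lower bound
is given by the mass at its boundary.
For ERGMs, matching the two requires solving a variational problem on a small sphere in cut norm.

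\subsection{Outline of the article}

Section \ref{sec:general} contains the general theorem and the tools for applying it.
Sections \ref{sec:gcwm}, \ref{sec:ergm}, and \ref{sec:ising} prove Theorems \ref{thm:gcwm},
\ref{thm:ergm}, and \ref{thm:ising} respectively, and may be read independently of one another.

\section{A general theorem for approximation by associated measures}\label{sec:general}

Let $\Omega = \mathcal A^N$, where $\mathcal A \subseteq \R$ is closed.
Call a Markov kernel $K$ on $\Omega$ \emph{positive} if, for all bounded increasing $f$ and $g$,
the function $Kf$ is increasing and $K(fg) \geq Kf \cdot Kg$ pointwise.
Each $K(x,\cdot)$ is then associated.
A product of positive kernels is positive, because
\[
  KK'(fg) \geq K(K'f \cdot K'g) \geq KK'f \cdot KK'g .
\]
The \emph{overlap} of two probability measures is $\ov(P,Q) = 1 - \tv{P-Q}$.

\begin{theorem}\label{thm:general}
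Let $\mu$ be a probability measure on $\Omega$, and let $K$ be a random positive kernel taking
finitely many values.
Suppose that $\ell \geq 0$, $\gamma \in (0,1]$ and a measurable $\Lambda \subseteq \Omega$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item \label{c:leak} $\mu$ is almost invariant: $\E \tv{\mu K - \mu} \leq \ell$.
\item \label{c:overlap} States in $\Lambda$ can coalesce:
$\E \ov(K(x,\cdot), K(y,\cdot)) \geq \gamma$ for all $x, y \in \Lambda$.
\end{enumerate}
Then
\[
  D(\mu) \leq 4 \mu(\Lambda^c) + 11 \sqrt{\ell / \gamma} .
\]
\end{theorem}

In contrast with \cite[Theorem 2.1]{MW}, the set $\Lambda$ need not be connected and $\mathcal A$
need not be finite.
Most importantly, $\mu(\Lambda^c)$ is not multiplied by a mixing time.
In our applications it may be far larger than $\gamma$.

\subsection{Coupling and key bounds}

Let $K_1, K_2, \dots$ be independent copies of $K$.
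Independently of these and of each other, sample $X_0, Y_0 \sim \mu$.
Given the kernels and the past, draw $(X_t,Y_t)$ from the standard maximal coupling of
$K_t(X_{t-1},\cdot)$ and $K_t(Y_{t-1},\cdot)$. The two chains stay together once they meet.

\begin{proposition}\label{prop:key}
Under the hypotheses of Theorem \ref{thm:general}, for every integer $T \geq 1$,
\begin{align}
  \E \tv{\mu K_1 \cdots K_T - \mu} &\leq T \ell, \label{eq:key1} \\
  \P[X_T \neq Y_T] &\leq 4 \mu(\Lambda^c) + 4 T \ell + e^{-\gamma T/2}. \label{eq:key2}
\end{align}
\end{proposition}

We first deduce the theorem from these bounds.

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $0 < \ell \leq 1$, since the case $\ell > 1$ is trivial and $\ell = 0$ follows by
taking a limit.
Condition on $X_0$ and on $K_1, \dots, K_T$.
Then $X_T$ has the associated law $\pi = K_1 \cdots K_T(X_0, \cdot)$, while $Y_T$ has law
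$\mu K_1 \cdots K_T$.
The coupling inequality and Proposition \ref{prop:key} give
\[
  D(\mu) \leq \E \tv{\pi - \mu} \leq \P[X_T \neq Y_T] + T\ell
  \leq 4\mu(\Lambda^c) + 5 T \ell + e^{-\gamma T/2}.
\]
Take $T = \lceil (\gamma\ell)^{-1/2} \rceil \leq 2 (\gamma \ell)^{-1/2}$.
Then $5T\ell \leq 10\sqrt{\ell/\gamma}$ and
$e^{-\gamma T/2} \leq (\gamma T)^{-1} \leq \sqrt{\ell/\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Markov kernels do not increase total variation distance, so by telescoping any kernels satisfy
\begin{equation}\label{eq:telescope}
  \tv{\mu K_1 \cdots K_T - \mu} \leq \sum_{t=1}^T \tv{\mu K_t - \mu}.
\end{equation}
This proves \eqref{eq:key1}.
It also shows that for $t < T$, each of $X_t$ and $Y_t$ lies outside $\Lambda$ with probability at
most $\mu(\Lambda^c) + T\ell$.
Let $S_t$ be the number of times $0 \leq s < t$ at which both $X_s$ and $Y_s$ lie in $\Lambda$.
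Markov's inequality, applied to $T - S_T$, yields
\[
  \P[S_T < T/2] \leq 4 \mu(\Lambda^c) + 4T\ell .
\]
The kernel $K_{t+1}$ is independent of the history of the chains up to time $t$.
Hence, by \ref{c:overlap}, if $X_t, Y_t \in \Lambda$ then $X_{t+1} = Y_{t+1}$ with conditional
probability at least $\gamma$.
Since $(1-\gamma)e^\gamma \leq 1$, the process $e^{\gamma S_t} \mathbf 1\{X_t \neq Y_t\}$ is a
supermartingale. Therefore
\[
  \P[X_T \neq Y_T,\ S_T \geq T/2] \leq e^{-\gamma T/2}.
\]
Adding the last two displays proves \eqref{eq:key2}.
\end{proof}

\subsection{Heat-bath updates and a mean-field criterion}

For the rest of this section, $\nu$ is a strictly positive measure on $\{0,1\}^N$ satisfying
\eqref{eq:lattice}, and $\mu = \nu(\,\cdot \mid A)$.
Write $x^{+i}$ and $x^{-i}$ for $x$ with coordinate $i$ set to $1$ and to $0$.
Let $\partial_i A$ be the set of $x \in A$ which leave $A$ when coordinate $i$ is flipped, and let
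$\partial A = \bigcup_i \partial_i A$.
For a set $B$ of coordinates, the \emph{heat-bath kernel} $H_B$ resamples the spins in $B$ from
$\nu$, conditionally on the other spins.

\begin{lemma}\label{lem:heatbath}
The kernel $H_B$ is positive, and $\tv{\mu H_B - \mu} = \mu H_B(A^c)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:heatbath}]
Condition \eqref{eq:lattice} survives fixing the spins outside $B$, so $H_B(x,\cdot)$ is associated
by \cite{FKG}. It is stochastically increasing in $x$ by Holley's theorem \cite{Holley}.
Next, $\mu \leq \nu/\nu(A)$ and $\nu H_B = \nu$, so $\mu H_B \leq \nu/\nu(A)$.
Thus $\mu H_B \leq \mu$ on $A$, while $\mu$ vanishes off $A$. This gives the formula.
\end{proof}

In mean-field models we verify \ref{c:overlap} by comparison with a product measure.
Fix $p \in (0,1)$ and define
\[
  \lambda_i(x) = \log \frac{\nu(x^{+i})}{\nu(x^{-i})}, \qquad
  V(x) = \sum_{i=1}^N \Big( \lambda_i(x) - \log \frac{p}{1-p} \Big)^2, \qquad
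  \bar V(x) = \int_0^1 \E\, V(x^u) \, du .
\]
Here $x^u$ is obtained by replacing each coordinate of $x$, independently with probability $u$, by
a fresh $\Ber(p)$ variable.

\begin{proposition}\label{prop:meanfield}
For every $s > 0$,
\[
  D(\mu) \leq 4 \mu(\bar V > s) + 16\, e^{s/8} \sqrt{N \mu(\partial A)} .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:meanfield}]
Let $\tau_1, \dots, \tau_N$ be independent and uniform on $[0,1]$, and let $K$ apply the kernels
$H_{\{i\}}$ in increasing order of $\tau_i$.
By Lemma \ref{lem:heatbath} and \eqref{eq:telescope}, $K$ is positive and \ref{c:leak} holds with
$\ell = N \mu(\partial A)$.

Let $Z \sim \pi = \Ber(p)^{\otimes N}$, and let $Z^{(i)}$ agree with $Z$ on
$\{j : \tau_j < \tau_i\}$ and with $x$ elsewhere.
With $\varphi(t) = e^t/(1+e^t)$, the chain rule for relative entropy gives, for each order of updates,
\[
  \KL(\pi \,\|\, K(x,\cdot))
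  = \sum_i \E_Z \KL\big( \Ber(p) \,\|\, \Ber(\varphi(\lambda_i(Z^{(i)}))) \big).
\]
We have $\KL(\Ber(\varphi(t)) \| \Ber(\varphi(t'))) \leq (t-t')^2/8$, because the left side is the
first-order Taylor remainder of $\log(1+e^t)$, whose second derivative is at most $1/4$.
The function $\lambda_i$ does not depend on coordinate $i$.
Given $\tau_i = u$, the other coordinates of $Z^{(i)}$ are distributed as those of $x^u$.
Averaging over the order, we obtain
\begin{equation}\label{eq:KL}
  \E \KL(\pi \,\|\, K(x,\cdot)) \leq \bar V(x)/8 .
\end{equation}

We pass from entropy to overlap as in the classical Bretagnolle--Huber argument
\cite[Section 2.4]{Tsybakov}.
For strictly positive $P$ and $Q$, the Cauchy--Schwarz and Jensen inequalities give
\[
  2 \ov(P,Q) \geq \sum \min(P,Q) \sum \max(P,Q) \geq \Big( \sum \sqrt{PQ} \Big)^2
  \geq e^{-\KL(\pi\|P) - \KL(\pi\|Q)} .
\]
By \eqref{eq:KL} and Jensen's inequality, \ref{c:overlap} holds with $\Lambda = \{\bar V \leq s\}$
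and $\gamma = \frac12 e^{-s/4}$.
Theorem \ref{thm:general} now applies, and $11\sqrt2 < 16$.
\end{proof}

\subsection{The role of the boundary}

Our upper bounds for small windows use the triangle inequality in the form
\begin{equation}\label{eq:shrink}
  D(\mu_\eta) \leq D(\mu_{\eta_1}) + \mu_{\eta_1}(A_\eta^c) \qquad \text{for } \eta \leq \eta_1,
\end{equation}
which holds because $\mu_\eta$ is $\mu_{\eta_1}$ conditioned on $A_\eta$.
The lower bounds use the next lemma.

\begin{lemma}\label{lem:lower}
Suppose $A = A^\uparrow \cap A^\downarrow$, where $A^\uparrow$ is an increasing event and
$A^\downarrow$ a decreasing one.
Suppose also that each spin takes each of its two values with $\mu$-probability at least $\kappa$.
Then
\[
  \Delta(\mu) \geq \frac{\kappa}{2} \max_i \mu(\partial_i A) \geq \frac{\kappa}{2N} \mu(\partial A).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
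The events $E^+ = \{x : x^{+i} \notin A^\downarrow\}$ and $\{x(i) = 1\}$ are increasing, and no
$x \in A$ belongs to both.
Their covariance is thus $-\mu(E^+)\mu(x(i) = 1)$, whence $\Delta(\mu) \geq \kappa \mu(E^+)$.
Likewise the decreasing events $E^- = \{x : x^{-i} \notin A^\uparrow\}$ and $\{x(i) = 0\}$ give
$\Delta(\mu) \geq \kappa\mu(E^-)$.
Finally, $\partial_i A \subseteq E^+ \cup E^-$.
\end{proof}

\section{Warm-up: generalized Curie--Weiss models}\label{sec:gcwm}

Here every input to Proposition \ref{prop:meanfield} follows from Stirling's formula or a Taylor
expansion.

\begin{proof}[Proof of Theorem \ref{thm:gcwm}(a)]
Uniformly in $m$, we have $\binom{N}{mN} e^{Nh(m)} = e^{N L(m) + O(\log N)}$.
As $\eta$ is admissible, for each $\rho > 0$ there is $c(\rho) > 0$ with
\begin{equation}\label{eq:cw_ld}
  \mu_\eta(|m - m_*| \geq \rho) \leq e^{-c(\rho) N}.
\end{equation}
In particular $\mu_\eta(\partial A_\eta) \leq e^{-\alpha N}$, where $\alpha = c(\eta/2)$.

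Take $p = m_*$ in Proposition \ref{prop:meanfield}.
We have $\lambda_i(z) = h'(m(z)) + O(1/N)$, and the equation $L'(m_*) = 0$ reads
$h'(m_*) = \log\frac{m_*}{1-m_*}$.
Hence $V(z) \leq C(N (m(z) - m_*)^2 + 1)$.
If $|m(x) - m_*| \leq \rho$, then $m(x^u)$ has mean within $\rho$ of $m_*$ and variance at most
$1/N$, so $\bar V(x) \leq C(N\rho^2 + 2)$.
Fix $\rho$ with $C\rho^2 \leq \alpha$ and take $s = 2\alpha N$. This gives
\[
  D(\mu_\eta) \leq 4 e^{-c(\rho)N} + 16 \sqrt N e^{-\alpha N/4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcwm}(b)]
Fix $\eta_1$ so small that $[m_* - \eta_1, m_* + \eta_1] \subset (0,1)$ and that, on this interval,
$L'$ vanishes only at $m_*$ and $L(m_*) - L(t) \asymp (t - m_*)^{2k}$.
Part (a) gives $D(\mu_{\eta_1}) \leq e^{-c_1 N}$.
Let $\eta < \eta_1$ be small enough that $I(\eta) < c_1$, and put
$b_N = N^{-1 + 1/(2k)} e^{-I(\eta)N}$.

For multiples $t$ of $1/N$ in the interval, Stirling's formula gives
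$\binom{N}{tN} e^{Nh(t)} \asymp N^{-1/2} e^{NL(t)}$.
The sum of $e^{-N(L(m_*) - L(t))}$ over either window is of order $N^{1 - 1/(2k)}$.
So under both $\mu_\eta$ and $\mu_{\eta_1}$, each level $\{m = t\}$ in the window has mass of order
\[
  N^{-1 + \frac1{2k}}\, e^{-N(L(m_*) - L(t))}.
\]
These masses decay geometrically on $\eta \leq |t - m_*| \leq \eta_1$, where $|L'|$ is bounded
below. Thus $\mu_{\eta_1}(A_\eta^c) \lesssim b_N$, and \eqref{eq:shrink} gives
$D(\mu_\eta) \lesssim b_N$.

The two extreme levels of $A_\eta$ have total $\mu_\eta$-mass of order $b_N$.
By exchangeability, a fraction of each level bounded away from $0$ lies in $\partial_1 A_\eta$, and
the spin marginals are bounded away from $0$ and $1$.
Lemma \ref{lem:lower} gives $\Delta(\mu_\eta) \gtrsim b_N$, and \eqref{eq:DeltaD} completes the proof.
\end{proof}

\section{Application to exponential random graph models}\label{sec:ergm}

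We follow the same plan for ERGMs.
After recalling the large deviations principle, we bound the local fields, which is enough for
part (a), and then solve the variational problem needed for part (b).

\subsection{Large deviations principle}\label{sec:ergm_ldp}

A \emph{graphon} is a symmetric measurable function $W : [0,1]^2 \to [0,1]$.
We identify a graph with the step function given by its adjacency matrix.
Setting $t(G,W) = \E \prod_{uv \in E(G)} W(\xi_u, \xi_v)$, with $\xi_v$ independent and uniform on
$[0,1]$, extends $\mathcal H$ to graphons. The \emph{cut norm} is
\[
  \cut{U} = \sup_{S,T \subseteq [0,1]} \Big| \int_{S \times T} U \Big|.
\]
The supremum is attained \cite[Lemma 8.10]{Lovasz}, and for a step function it is attained on
unions of steps. The counting lemma \cite[Lemma 10.23]{Lovasz} gives, for simple $G$,
\begin{equation}\label{eq:counting}
  |t(G,W) - p^{e(G)}| \leq e(G) \cut{W - p}.
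\end{equation}
Define the rate function $J(W) = L(p_*) - \mathcal H(W) - \frac12 \int \ent(W)$.
The following statement combines the large deviations principle of \cite[Theorem 2.3]{CV}, tilted
by the continuous function $\mathcal H$, with \cite[Theorem 4.1]{CD}.

\begin{theorem}[Chatterjee--Varadhan, Chatterjee--Diaconis]\label{thm:ldp}
The partition function of $\nu$ is $e^{(L(p_*) + o(1))n^2}$.
On the compact space of unlabeled graphons with the cut distance, $\nu$ satisfies a large
deviations principle with speed $n^2$ and lower semicontinuous rate function $J$.
The zeros of $J$ are the constant graphons whose value is a global maximizer of $L$.
\end{theorem}

The lower bound for open sets gives $\nu(A_\eta) = e^{-o(n^2)}$.
Hence, for $0 < \rho \leq \eta$,
\begin{equation}\label{eq:shell}
  \limsup_{n\to\infty} \frac{1}{n^2} \log \mu_\eta\big( \cut{x - p_*} \geq \rho \big)
  \leq - \inf\big\{ J(W) : \rho \leq \cut{W - p_*} \leq \eta \big\}.
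\end{equation}
If $\eta$ is admissible, the infimum is positive by compactness.

We also need a sampling estimate.
Let $Z$ be a random graph which either has independent edges or is uniform among the graphs with a
given number of edges.
For fixed vertex sets $S,T$, Hoeffding's inequality \cite[Theorems 2 and 4]{Hoeffding} shows that
$n^{-2}\sum_{u \in S, v \in T} Z(uv)$ deviates from its mean by more than $t$ with probability at
most $2e^{-t^2n^2}$. A union bound yields
\begin{equation}\label{eq:sampling}
  \P\big[ \cut{Z - \E Z} > 2n^{-1/2} \big] \leq 2 \cdot 4^n e^{-4n}.
\end{equation}

\subsection{Local fields near a constant graphon}

Closeness in cut norm does not control every local field $\lambda_e$.
It does control their mean square deviation, which is all that Proposition \ref{prop:meanfield}
asks for.

\begin{lemma}\label{lem:fields}
With $p = p_*$, every graph $x$ satisfies $\bar V(x) \leq C n^2 (\cut{x - p_*} + n^{-1/2})$.
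\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fields}]
Fix a graph $z$ on $[n]$ and $G \in \{G_0, \dots, G_R\}$.
For an ordered pair $(a,b)$ of adjacent vertices of $G$, let $t_{ab}(u,v)$ be the probability that
a uniformly random map $V(G) \to [n]$ with $a \mapsto u$ and $b \mapsto v$ is a homomorphism from
$G - ab$ to $z$.
Only $O(n^{|V(G)|-3})$ non-injective maps have two given distinct vertices in their image.
Therefore, for $e = \{u,v\}$,
\begin{equation}\label{eq:derivative}
  n^2 \big( t(G,z^{+e}) - t(G,z^{-e}) \big) = \sum_{(a,b)} t_{ab}(u,v) + O(1/n).
\end{equation}
The average of $t_{ab}$ over $[n]^2$ is $t(G - ab, z)$.
The average of $t_{ab}^2$ is $t(G',z)$, where $G'$ is the simple graph made of two copies of
$G - ab$ glued at $a$ and at $b$.
Expanding the square and using \eqref{eq:counting},
\[
  \frac1{n^2} \sum_{u,v} \big( t_{ab}(u,v) - p_*^{e(G)-1} \big)^2 \leq 4 e(G) \cut{z - p_*}.
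\]
There are $2e(G)$ pairs $(a,b)$ in \eqref{eq:derivative}, and $L'(p_*) = 0$ means that
\[
  \sum_j 2 \beta_j e(G_j) p_*^{e(G_j)-1} = \log \frac{p_*}{1-p_*}.
\]
The Cauchy--Schwarz inequality thus gives $V(z) \leq Cn^2(\cut{z - p_*} + n^{-2})$.

Off the diagonal blocks, the mean of $x^u$ is $(1-u)x + up_*$.
So \eqref{eq:sampling} gives $\E \cut{x^u - p_*} \leq \cut{x - p_*} + O(n^{-1/2})$ uniformly in
$u$, and the lemma follows.
\end{proof}

\subsection{The cost of reaching a small sphere}

We next show that a cheapest way to reach a small cut distance from $p_*$ is to change the density
uniformly.
The proof starts from the inequality $t(G,W) \leq \int W^{e(G)}$ used in \cite{CD}, and ends with a
tangent-line argument of the kind used for replica symmetry in \cite{CV,LZ}.
At phase coexistence these two steps are not enough, because they assign no cost to a small region
where $W$ equals another maximizer of $L$.
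We recover that cost from the deficit in the first inequality.

\begin{proposition}\label{prop:sphere}
There is $\eta_1 > 0$ such that for all $0 < \eta \leq \eta_1$,
\[
  \min \{ J(W) : \cut{W - p_*} = \eta \} = I(\eta).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
Put $\psi(s) = L(p_*) - L(p_* + s) \geq 0$, so that $I(\eta) = \min_\pm \psi(\pm\eta)$.
This value is attained by one of the constant graphons $p_* \pm \eta$.
Since $\psi$ is analytic near $0$ and not constant, we may fix $r > 0$ such that $\psi$ is smooth
and convex on $[-2r,2r]$ and vanishes there only at $0$.

Suppose for contradiction that $\cut{W - p_*} = \eta$ and $J(W) < I(\eta)$. Write $U = W - p_*$.
Let $B = \{|U| > r\}$ and $B' = \{|U| > 2r\}$, and let $b \geq b'$ be their Lebesgue measures.
The constants below do not depend on $\eta$ or $W$.

\emph{Step 1: $b$ is small.}
Using \eqref{eq:counting}, the bound $\ent'' \leq -4$, and $|\int U| \leq \eta$, we get
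\[
  J(W) = h(p_*) - \mathcal H(W) + \frac12 \int \big(\ent(p_*) - \ent(W)\big)
  \geq \int U^2 - C\eta .
\]
Hence $b \leq (I(\eta) + C\eta)/r^2$, which tends to $0$ with $\eta$.

\emph{Step 2: the set $B$ has linear cost.}
We claim that for some $c_1, C_1 > 0$,
\begin{equation}\label{eq:linear}
  J(W) \geq \int_{B^c} \psi(U) + c_1 b - C_1 b^2 .
\end{equation}
To prove this, write
\begin{equation}\label{eq:decomp}
  J(W) = \int \psi(U) + \sum_{j \,:\, e(G_j) \geq 2} \beta_j \Big( \int W^{e(G_j)} - t(G_j,W) \Big).
\end{equation}
If no $\beta_j$ in this sum is positive, then $\psi$ is convex on its whole domain.
It is then at least $\min_\pm \psi(\pm r) > 0$ outside $[-r,r]$, which gives \eqref{eq:linear}.

Otherwise, fix a term with $\beta_j > 0$.
Let $f_1, \dots, f_k$ be the edges of $G_j$, and write $\xi_f = (\xi_u,\xi_v)$ for $f = uv$ and
$w_i = W(\xi_{f_i})$. The bracket in \eqref{eq:decomp} equals
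\[
  \E \Big[ \frac1k \sum_{i=1}^k w_i^k - \prod_{i=1}^k w_i \Big].
\]
The integrand is nonnegative by the AM--GM inequality, and the same holds for the other brackets.
By the equality case and compactness, it is bounded below by a positive constant when
$|w_1 - w_2| \geq r$.
This happens on the event $F = \{\xi_{f_1} \in B',\ \xi_{f_2} \notin B\}$.

If $f_1$ and $f_2$ are disjoint, then $\P[F] = b'(1-b) \geq b' - b^2$.
If they share a vertex, let $Q$ be the set of $s \in [0,1]$ whose section of $B$ has measure
greater than $1/2$. Then $|Q| \leq 2b$, and the symmetry of $B'$ gives
\[
  \P[F] \geq \tfrac12 \big| B' \cap (Q^c \times [0,1]) \big|
  \geq \tfrac14 \big| B' \setminus (Q \times Q) \big| \geq \tfrac14 b' - b^2 .
\]
In either case the sum in \eqref{eq:decomp} is at least $c_2(b'/4 - b^2)$ for some $c_2 > 0$.
Also $\int_B \psi(U) \geq c_3 (b - b')$, where $c_3 = \min_\pm \psi(\pm r)$.
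This proves \eqref{eq:linear} with $c_1 = \min(c_2/4, c_3)$.

\emph{Step 3: a tangent line.}
By Steps 1 and 2, for small $\eta$ we have $J(W) \geq \int \tilde\psi(U)$, where $\tilde\psi \geq 0$
equals $\psi$ on $[-r,r]$ and $c_1/2$ elsewhere.
Choose $S,T$ attaining the cut norm, so that $a = \int_{S \times T} U \in \{\pm\eta\}$, and let
$\theta = |S||T| \leq 1$.
For small $\eta$,
\[
  \tilde\psi(s) \geq \psi(a) + \psi'(a)(s-a) \qquad \text{for all } |s| \leq 1.
\]
Indeed, this holds on $[-r,r]$ by convexity, and elsewhere because $\psi(a)$ and $\psi'(a)$ tend
to $0$ with $\eta$. Integrating over $S \times T$,
\[
  J(W) \geq \theta\, \psi(a) + (1-\theta)\, a \psi'(a) \geq \psi(a) \geq I(\eta),
\]
where $a\psi'(a) \geq \psi(a)$ by convexity and $\psi(0) = 0$. This is the desired contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ergm}}

\begin{proof}[Proof of part (a)]
Flipping one edge changes the cut norm by at most $2/n^2$.
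So \eqref{eq:shell} with $\rho = \eta/2$ gives $\mu_\eta(\partial A_\eta) \leq e^{-\alpha n^2}$ for
some $\alpha > 0$.
Fix $\rho \in (0,\eta)$ with $C\rho \leq \alpha$, where $C$ is the constant in
Lemma \ref{lem:fields}.
Then $\bar V(x) \leq 2\alpha n^2$ whenever $\cut{x - p_*} \leq \rho$.
Proposition \ref{prop:meanfield} yields
\[
  D(\mu_\eta) \leq 4 \mu_\eta\big( \cut{x - p_*} \geq \rho \big) + 16\, n\, e^{-\alpha n^2/4},
\]
and the first term is $e^{-\Omega(n^2)}$ by \eqref{eq:shell}.
\end{proof}

\begin{proof}[Proof of part (b)]
Take $\eta_1$ from Proposition \ref{prop:sphere}.
Decrease it so that it is admissible, $\eta_1 < \min(p_*, 1-p_*)$, and $I$ is increasing on
$(0,\eta_1]$.
Part (a) gives $D(\mu_{\eta_1}) \leq e^{-cn^2}$.
Let $\eta < \eta_1$ be small enough that $I(\eta) < c$.
Then \eqref{eq:shrink}, \eqref{eq:shell}, and Proposition \ref{prop:sphere} show that
\[
  D(\mu_\eta) \leq e^{-(I(\eta) + o(1))n^2}.
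\]

For the lower bound, note that $A_\eta$ is the intersection of the decreasing event
$\{\sup_{S,T} \int_{S\times T} (x - p_*) \leq \eta\}$ and the increasing event
$\{\sup_{S,T} \int_{S\times T} (p_* - x) \leq \eta\}$.
By symmetry, every edge marginal equals the mean edge density, which is within $\eta + o(1)$ of
$p_*$.
By Lemma \ref{lem:lower} and \eqref{eq:DeltaD}, it therefore suffices to prove
\begin{equation}\label{eq:boundary}
  \nu(\partial A_\eta) \geq e^{-(I(\eta) + o(1))n^2}.
\end{equation}

Choose $q \in \{p_* \pm \eta\}$ with $L(p_*) - L(q) = I(\eta)$.
Add the $N$ edges in a uniformly random order, and let $Z_k$ be the graph formed by the first $k$.
Put $\varepsilon_n = 3n^{-1/2}$.
By \eqref{eq:sampling}, with probability at least $1/2$ we have
$\cut{Z_k - k/N} \leq \varepsilon_n$ for all $k$.
On this event, $Z_k \in A_\eta$ when $|k/N - p_*| \leq \eta - \varepsilon_n$, and
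$Z_k \notin A_\eta$ when $|k/N - p_*| > \eta + \varepsilon_n$.
So some $Z_k$ with $|k/N - q| \leq 2\varepsilon_n$ lies in $\partial A_\eta$.

By the pigeonhole principle there is a deterministic $k = (q + o(1))N$ such that at least
\[
  \frac{1}{2(N+1)} \binom Nk = e^{(\frac12 \ent(q) + o(1)) n^2}
\]
graphs lie in $\partial A_\eta$ and within $3\varepsilon_n$ of $q$ in cut norm.
By \eqref{eq:counting} and Theorem \ref{thm:ldp}, each has $\nu$-probability
$e^{(h(q) - L(p_*) + o(1))n^2}$. Summing over them proves \eqref{eq:boundary}.
\end{proof}

\section{Application to the lattice Ising model}\label{sec:ising}

The Ising plus phase is far from any product measure, so we apply Theorem \ref{thm:general}
directly. We use the results of Section \ref{sec:general} with spin values $\pm1$ in place of
$0$ and $1$.

\subsection{Large deviations of surface order}

Part (a) of Theorem \ref{thm:ising} needs only one low-temperature input, which is the following
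well-known estimate.
We include its reduction to the published results for cubes.

\begin{proposition}\label{prop:surface}
For every $\varepsilon > 0$ there is $c > 0$ such that
$\nu\big( \big| |m| - m_* \big| \geq \varepsilon \big) \leq e^{-c n^{d-1}}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
The pressure on the torus converges to the infinite-volume pressure, whose right derivative in the
field at $0$ is $m_*$ \cite[Chapter 3]{FV}.
A Chernoff bound and spin-flip symmetry give $\nu(|m| \geq m_* + \varepsilon) \leq e^{-cN}$.

For the other tail we use the following theorem.
In the FK--Ising model with parameter $1 - e^{-2\beta}$ on a cube of side $n$ with free boundary
conditions, with probability at least $1 - e^{-cn^{d-1}}$ some cluster has at least
$(m_* - \varepsilon)N$ sites.
For $d \geq 3$ this is due to Pisztora \cite[Theorem 1.2]{Pisztora}, whose hypotheses were verified
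for all $\beta > \beta_c$ by Bodineau \cite{Bod05,Bod06}.
For $d = 2$ it is \cite[Theorem 1]{CM}, whose hypothesis of exponential decay in the dual model
holds by \cite{ABF}.
The event is increasing, so the same bound holds on the torus by comparison of boundary conditions.

Sample $X \sim \nu$ by giving independent uniform signs to the FK clusters.
Let $\mathcal C$ be a largest cluster, chosen by a fixed rule, and obtain $X'$ from $X$ by reversing
all spins outside $\mathcal C$.
Then $X' \sim \nu$ and $|m(X) + m(X')| = 2|\mathcal C|/N$.
If $|\mathcal C| \geq (m_* - \varepsilon)N$ and $|m(X)| \leq m_* - 3\varepsilon$, it follows that
$|m(X')| \geq m_* + \varepsilon$.
Hence $\nu(|m| \leq m_* - 3\varepsilon) \leq e^{-cn^{d-1}} + e^{-cN}$.
\end{proof}

For part (b) we also quote the Wulff construction on the torus \cite[Theorem 2.1.1]{BIV}, which
applies to all $\beta > \beta_c$ by \cite{Bod05,Bod06}.
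For $d \geq 3$, small $\eta > 0$, and $n \to \infty$ along powers of two, it states that
\begin{equation}\label{eq:wulff}
  \nu(|m| \leq m_* - \eta) = e^{-(I(\eta) + o(1)) n^{d-1}},
\end{equation}
with $I$ as in Theorem \ref{thm:ising}.

\subsection{Coalescence under slab updates}

In this subsection $\mu = \mu_{m_*} = \nu(\,\cdot \mid m \geq 0)$.
Fix $q = \lceil 8/m_* \rceil$.
Cut the torus along the first coordinate into consecutive slabs $B_1, \dots, B_q$, each of width
$\lfloor n/q \rfloor$ or $\lceil n/q \rceil$.
For $\theta \in \Z/n\Z$, define the \emph{sweep}
\[
  Q_\theta = H_{B_1 + \theta e_1} \cdots H_{B_q + \theta e_1}.
\]
We will use the positive kernel $K = Q_0 Q_\theta$, with $\theta$ uniform.

Updating one slab changes $m$ by at most $4/q \leq m_*/2$.
By Lemma \ref{lem:heatbath}, \eqref{eq:telescope}, and Proposition \ref{prop:surface}, there is
$\alpha > 0$ such that
\begin{equation}\label{eq:isingleak}
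  \max\big( \tv{\mu Q_0 - \mu},\ \tv{\mu K - \mu} \big)
  \leq 2q\, \mu(m \leq m_*/2) \leq e^{-\alpha n^{d-1}}.
\end{equation}
The first sweep brings two typical configurations close in the Hamming distance $\dham$.
As in \cite{GS}, we compare with the chain started from the all-plus state $\mathbf 1$.

\begin{lemma}\label{lem:sweep1}
For every $\varepsilon > 0$ there are $c > 0$ and a set $\Lambda$ with
$\mu(\Lambda^c) \leq e^{-cn^{d-1}}$ and the following property.
For $x,y \in \Lambda$, one can couple $X \sim Q_0(x,\cdot)$ and $Y \sim Q_0(y,\cdot)$ so that
$\E\, \dham(X,Y) \leq 3\varepsilon N$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sweep1}]
Let $\Lambda = \{x : Q_0 m(x) \geq m_* - 2\varepsilon\}$, where $Q_0 m(x)$ is the expected
magnetization after one sweep from $x$.
If $x \notin \Lambda$, then $Q_0(x, \{m \leq m_* - \varepsilon\}) \geq \varepsilon/2$, since
$m \geq -1$. Thus
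\[
  \mu(\Lambda^c) \leq \frac2\varepsilon\, \mu Q_0(m \leq m_* - \varepsilon)
  \leq \frac2\varepsilon \Big( \mu(m \leq m_* - \varepsilon) + e^{-\alpha n^{d-1}} \Big),
\]
and Proposition \ref{prop:surface} gives the required bound.

The mean spin at the center of $[-r,r]^d$ with plus boundary conditions decreases to $m_*$ as
$r \to \infty$. Fix $r$ so that it is at most $m_* + \varepsilon/2$.
Each site $v$ is updated exactly once by $Q_0$.
If $v + [-r,r]^d$ lies in one slab, monotonicity in the boundary conditions shows that the new spin
at $v$ has mean at most $m_* + \varepsilon/2$.
The other sites form a fraction $O(1/n)$ of the torus, so $Q_0 m(\mathbf 1) \leq m_* + \varepsilon$.

Since $Q_0$ is monotone, we can couple $X$ and $Y$ with a common $Z \sim Q_0(\mathbf 1,\cdot)$ so
that $X \leq Z$ and $Y \leq Z$. Then
\[
  \E\, \dham(X,Z) = \frac N2 \big( Q_0 m(\mathbf 1) - Q_0 m(x) \big) \leq \frac32 \varepsilon N,
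\]
and likewise for $Y$. The triangle inequality finishes the proof.
\end{proof}

The second sweep removes the remaining disagreements.
Only those on the boundaries of the slabs have a cost, and the random shift ensures that there are
few of them.

\begin{lemma}\label{lem:sweep2}
For all configurations $x$ and $y$,
\[
  \E_\theta \ov(Q_\theta(x,\cdot), Q_\theta(y,\cdot)) \geq \exp\big( -8\beta q\, \dham(x,y)/n \big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sweep2}]
The outer boundary of $B_j + \theta e_1$ consists of two hyperplanes, and each of their sites has
one neighbor in the slab.
Let $b_j$ be the number of these sites at which $x$ and $y$ differ.
Each hyperplane has a uniform position, so $\E_\theta b_j = 2\dham(x,y)/n$.

For any $z$, the probability $Q_\theta(x,z)$ is a product of $q$ factors.
The $j$th is the Gibbs probability of $z$ on the $j$th slab, with boundary conditions given by $z$
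on the earlier slabs and by $x$ on the later ones.
Replacing $x$ by $y$ changes at most $b_j$ boundary spins.
This changes each Boltzmann weight in the slab by a factor of at most $e^{2\beta b_j}$, and each
Gibbs probability by a factor of at most $e^{4\beta b_j}$.
Hence $Q_\theta(y,z) \geq e^{-4\beta \sum_j b_j} Q_\theta(x,z)$ for all $z$, so the overlap is at
least $e^{-4\beta\sum_j b_j}$.
Now average over $\theta$ using Jensen's inequality.
\end{proof}

\subsection{Mass at the boundary of the phase}

For the lower bounds we need configurations whose magnetization is at the threshold
$a = m_* - \eta \geq 0$. We produce them by reversing the spins in part of a cube.

\begin{lemma}\label{lem:flip}
For an integer $1 \leq r \leq n$, let $E_r = \{x \in A_\eta : (1 - 2(r/n)^d)\, m(x) < a\}$. Then
\[
  \nu(\partial A_\eta) \geq N^{-2} e^{-4\beta d r^{d-1}} \nu(E_r).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:flip}]
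Let $x \in E_r$. By averaging over translations, some cube of side $r$ has total spin at least
$r^d m(x)$. Reversing every spin in this cube takes $x$ out of $A_\eta$.
Reverse them one at a time in lexicographic order, and let $\Phi(x) \in \partial A_\eta$ be the
configuration just before the first exit.

The reversed set meets each axis-parallel line in an interval, so it has at most $2dr^{d-1}$
boundary edges. Therefore $\nu(\Phi(x)) \geq e^{-4\beta d r^{d-1}} \nu(x)$.
Moreover, $x$ is determined by $\Phi(x)$, the position of the cube, and the number of reversed
spins. So $\Phi$ is at most $N^2$-to-one, and summing over $x$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ising}}

\begin{proof}[Proof of part (a)]
Take $\Lambda$ from Lemma \ref{lem:sweep1} with $\varepsilon = \alpha/(48\beta q)$.
For $x,y \in \Lambda$, let $(X,Y)$ be the coupling provided there, independent of $\theta$.
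The overlap is jointly concave, so Lemma \ref{lem:sweep2} and Jensen's inequality give
\[
  \E \ov(K(x,\cdot),K(y,\cdot)) \geq \E \ov(Q_\theta(X,\cdot), Q_\theta(Y,\cdot))
  \geq e^{-24\beta q \varepsilon n^{d-1}} = e^{-\alpha n^{d-1}/2}.
\]
By \eqref{eq:isingleak} and Theorem \ref{thm:general},
\[
  D(\mu_{m_*}) \leq 4\mu_{m_*}(\Lambda^c) + 11 e^{-\alpha n^{d-1}/4} \leq e^{-c_1 n^{d-1}}
\]
for some $c_1 > 0$. Since $\nu(m \geq 0) \geq 1/2$, for any $\eta \in (0,m_*]$ the bound
\eqref{eq:shrink} yields
\begin{equation}\label{eq:isingupper}
  D(\mu_\eta) \leq e^{-c_1 n^{d-1}} + 2\nu(|m| \leq m_* - \eta).
\end{equation}
The upper bound now follows from Proposition \ref{prop:surface}.

The event $A_\eta$ is increasing.
By translation invariance and Proposition \ref{prop:surface}, every spin has mean $m_* + o(1)$
under $\mu_\eta$, and $m_* < 1$.
Lemmas \ref{lem:lower} and \ref{lem:flip} therefore give, for every $r$,
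\begin{equation}\label{eq:isinglower}
  \Delta(\mu_\eta) \geq c N^{-3} e^{-4\beta d r^{d-1}} \nu(E_r).
\end{equation}
The set $E_n$ contains all $x \in A_\eta$ with $m(x) > 0$, so $\nu(E_n) \geq 1/3$.
Taking $r = n$ proves the lower bound.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\eta < m_*$ be small enough that $I(\eta) < c_1$ and that \eqref{eq:wulff} holds on $(0,\eta]$.
Then \eqref{eq:isingupper} gives $D(\mu_\eta) \leq e^{-(I(\eta) + o(1))n^{d-1}}$.

For the lower bound, let $\delta \in (0,1/2)$ be small enough that
$a' = (1 + 2\delta^d)a < m_*$, and take $r = \lceil \delta n \rceil$.
Then $E_r$ contains $\{a \leq m \leq a'\}$.
Since $I(m_* - a') < I(\eta)$, spin-flip symmetry and \eqref{eq:wulff} give
\[
  \nu(E_r) \geq \tfrac12 \big( \nu(|m| \leq a') - \nu(|m| \leq a) \big) \geq e^{-I(\eta) n^{d-1}}.
\]
Hence \eqref{eq:isinglower} yields
$\Delta(\mu_\eta) \geq e^{-(I(\eta) + 4\beta d \delta^{d-1} + o(1))n^{d-1}}$.
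Letting $\delta \to 0$ and using \eqref{eq:DeltaD} completes the proof.
\end{proof}

\end{document}
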